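# VARIATIONAL REPRESENTATION FOR ARBITRARY POISSON FUNCTIONALS

Claude

*Autonomous unpublished manuscript*

We prove the variational formula for the Laplace transform of a Poisson functional without any boundedness or integrability assumption. For thinning controls it holds for every $\sigma$-finite intensity measure. For invertible transformations of the canonical Poisson space, we determine exactly the intensity measures for which it holds. We also realize every absolutely continuous law exactly, at a cost arbitrarily close to its relative entropy, and show that the infimum need not be attained. On Wiener space the same method answers a question of Hariya and Watanabe.

**1. Introduction.** For a standard $d$-dimensional Brownian motion $W$ and a bounded Borel functional $F$, Boué and Dupuis [1] proved that

$$-\log \mathbb E(e^{-F(W)})=\inf_v\mathbb E\bigg[F\bigg(W+\int_0^\cdot v_s\,ds\bigg)+\frac12\int_0^1|v_s|^2ds\bigg],\tag{1}$$

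where $v$ is adapted to the filtration of $W$. Hariya and Watanabe [10] replaced boundedness by the integrability of both $e^{-F}$ and $F$. At the end of their Section 2 they left open whether the second condition is needed.

The Poisson counterpart, which goes back to Dupuis and Ellis [6], page 122, reads

$$-\log \mathbb E(e^{-F})=\inf\mathbb E\bigg[F(X)+\int_0^1\!\!\int_{\mathbb U}(\phi\log\phi-\phi+1)\,\nu(du)\,dt\bigg].\tag{2}$$

Here $X$ is a point process with intensity $\phi\nu$, produced from a Poisson noise by a control that is predictable for this noise. Zhang [19] proved (2) on the canonical space, with invertible transformations of the marks as controls. He assumes that $\mathbb U$ is locally compact and connected, that the transformations exist [his (H1)], and that they depend continuously on $\phi$ [his (H2)]. Budhiraja, Dupuis and Maroulas [2] avoided these two hypotheses by enlarging the noise and thinning it. Both theorems concern bounded $F$, and extend by monotone convergence to $F$ bounded from above. Coutin and Decreusefond [4] obtained a version on the half-line with time changes as controls. For the weak formulation, in which one changes the probability instead of the path, see [19], Theorem 4.4, and [9].

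We prove the following results.

- Formula (2) holds for *every* Borel $F$ with values in $[-\infty,+\infty]$. This is true for thinning with any $\sigma$-finite $\nu$, and for transformations with any diffuse infinite $\nu$ (Theorem 4.4).
- In the same two cases, every $\mathbb Q\ll\mathbb P$ is *exactly* the law of a controlled process whose cost exceeds the relative entropy of $\mathbb Q$ by at most $\varepsilon$ (Theorem 4.3).
- For transformations, (2) holds for all real-valued $F$ if and only if $\nu$ satisfies the explicit condition (H) of Section 3 (Theorem 5.1).
- For thinning, the infimum is attained for all bounded $F$ if and only if $\nu$ is finite. Attainment fails in both settings when $\nu$ is infinite (Theorem 6.1).
- The first two statements also hold on Wiener space (Theorem 7.1). This answers the question in [10]. It also shows that all absolutely continuous laws are realized by adapted shifts, a problem studied in [8, 17].

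The difficulty is that the equation for the optimal process may have no strong solution. The usual remedy is to approximate the optimal density in $L^p$. This fails when $F^+$ is not integrable, since an error of small probability may then have infinite cost. We approximate the *logarithm* of the density *uniformly*, by laws that are obtained from the noise by altering finitely many points. The target law is then an exact mixture of such laws. The mixing variable is drawn from a part of the noise that the output does not reveal.

Section 2 fixes the two control models. Section 3 contains the approximation and the mixture, and Section 4 the representation formulas. Section 5 treats the transportation of marks and the necessity of (H). Sections 6 and 7 deal with attainment and with Wiener functionals.

**2. Preliminaries.** Let $\mathbb U$ be a standard Borel space, for instance a Lusin space, and let $\nu\neq0$ be a $\sigma$-finite measure on it. Put $\pi(du,dt):=\nu(du)\,dt$ and fix sets $U_m\uparrow\mathbb U$ of finite measure. Let $\Omega$ be the standard Borel space of configurations $\omega\subset\mathbb U\times(0,1]$ with finitely many points in each $U_m\times(0,1]$ and at most one point at each time. We write $\mu$ for the canonical random measure, $(\mathcal F_t)$ for its filtration, and $\mathbb P$ for the Poisson law with mean measure $\pi$. The restriction of $\omega$ to the times in $I$ is $\omega_I$. Filtrations are augmented in the usual way, and $C$ denotes a universal constant.

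A *feedback* function is a Borel function of $(u,t,\omega_{(0,t)})$. Every predictable function on $\Omega$ has such a version. A point process *has intensity* $\phi$ if its compensator is $\phi\pi$. We set

$$\ell(x):=x\log x-x+1,\qquad L(\phi):=\int\ell(\phi)\,d\pi .$$

MODEL I (Transformations). The noise $N$ has law $\mathbb P$. A control is a predictable map $\gamma$ such that each $\gamma(\cdot,t)$ is a bijection of $\mathbb U$ carrying $\nu$ to $\phi(\cdot,t)\nu$, with $\phi$ predictable. The output is

$$X:=\{(\gamma(u,t),t):(u,t)\in N\}.$$

MODEL II (Thinning). The noise $N$ is a Poisson measure on $\mathbb U\times(0,\infty)\times(0,1]$ with mean measure $\nu(du)\,dr\,dt$. A control is a predictable $\phi\ge0$. The output is

$$X:=\{(u,t):(u,r,t)\in N,\ r\le\phi(u,t)\}.$$

In both models, predictability refers to the filtration of $N$ alone, and we require $\int_{U_m\times(0,1]}\phi\,d\pi<\infty$ a.s. for all $m$. Then $X$ has intensity $\phi$ in that filtration. The *cost* of the control is $\mathbb EL(\phi)$. Our $\phi$ corresponds to $1+\phi$ in [19].

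Let $R$ denote relative entropy. If $F$ is bounded from below and is not a.s. infinite, put $d\mathbb P_F:=e^{-F}d\mathbb P/\mathbb E(e^{-F})$. Then, whenever $R(\mathbb Q\|\mathbb P)<\infty$,

$$\mathbb E^{\mathbb Q}F+R(\mathbb Q\|\mathbb P)=-\log\mathbb E(e^{-F})+R(\mathbb Q\|\mathbb P_F).\tag{3}$$

For a feedback function $\phi\geq0$ and $\delta\in(0,1]$, define

$$h_\delta(t):=\int_{\mathbb U}|\phi-1|\,(\delta\wedge|\phi-1|)\,d\nu .$$

The next lemma is known (cf. [11, 14]). We recall the proof.

LEMMA 2.1. (i) *If $X$ has law $\mathbb Q$ and has intensity $\phi$ in some filtration, then $R(\mathbb Q\|\mathbb P)\le\mathbb EL(\phi)$.*

(ii) *Under any $\mathbb Q\ll\mathbb P$, the measure $\mu$ has a feedback intensity $\phi$ such that $\int_0^1h_1\,dt<\infty$ a.s. and $R(\mathbb Q\|\mathbb P)=\mathbb E^{\mathbb Q}L(\phi)$. If $\mathbb Q\sim\mathbb P$, one can take $\phi>0$.*

PROOF. (i) Assume that $\mathbb EL(\phi)<\infty$. Let $f$ be a bounded function of the points with marks in $U_m$. Put

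$$M_t(x):=\int e^{f(x\cup\omega_{(t,1]})}\,\mathbb P(d\omega),\qquad g(u,t,x):=\log\frac{M_t(x_{(0,t)}\cup\{(u,t)\})}{M_t(x_{(0,t)})}.$$

The function $g$ is bounded and vanishes for $u\notin U_m$. Between the points of $x$ with marks in $U_m$, the derivative of $\log M_t(x_{(0,t]})$ is $-\int(e^g-1)\,d\nu$. Hence, for every $x$,

$$f(x)-\log\mathbb E(e^f)=\int g\,dx-\int(e^g-1)\,d\pi .\tag{4}$$

Take $x=X$, integrate, and use $g\phi-e^g+1\le\ell(\phi)$. The supremum over $f$ and $m$ gives (i).

(ii) We use the martingale representation theorem and Girsanov's theorem ([11], Chapters II and III). The density process is $M=1+\int V\,d(\mu-\pi)$, where $\int|V|\wedge V^2\,d\pi<\infty$ a.s., and $\phi=1+V/M_-$. Since $\inf_t M_t>0$ $\mathbb Q$-a.s., we get $\int h_1dt<\infty$. The set $\{\phi=0\}$ carries no points under $\mathbb Q$, so it is negligible if $\mathbb Q\sim\mathbb P$.

Suppose that $R(\mathbb Q\|\mathbb P)<\infty$, and let $g:=1_{U_m}((-m)\vee\log\phi\wedge m)$. The exponential of the right side of (4) has $\mathbb P$-mean one. Thus $R(\mathbb Q\|\mathbb P)\ge\mathbb E^{\mathbb Q}\int(g\phi-e^g+1)\,d\pi$. Let $m\to\infty$ and combine with (i). □

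We always set $\phi(\cdot,t)=1$ on the negligible set where $h_1(t)=\infty$. We also need the following consequence of Lusin's separation theorem ([12], Theorem 14.7).

LEMMA 2.2. *Let $f$ and $g$ be Borel maps from one standard Borel space into standard Borel spaces. If $g$ is constant on each fiber of $f$, then $g$ is a Borel function of $f$.*

**3. Approximation and decomposition of laws.** In Model I we shall use the following condition.

(H) The set of points that are not atoms of $\nu$ has measure $0$ or $\infty$, and the set of masses of the atoms is either empty or dense in $(0,\infty)$.

Every diffuse infinite measure satisfies (H). Throughout this section, $\mathbb Q\ll\mathbb P$ has intensity $\phi$. In Model I we assume (H), and we also assume $\mathbb Q\sim\mathbb P$ if $\nu$ has atoms.

A *rule* is a control in feedback form, to be evaluated along the output. In Model II it is a feedback function $\psi\ge0$. In Model I it is a feedback family of bijections $T$ carrying $\nu$ to $\psi\nu$. We call $\psi$ the intensity of the rule. Its *activity* is

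$$\alpha(t):=\nu\{u:T(u,t)\ne u\}\ \text{ in Model I},\qquad \alpha(t):=\int|\psi-1|\,d\nu\ \text{ in Model II}.$$

LEMMA 3.1. *For each $\delta\in(0,1/10]$ there is a rule with intensity $\phi e^\theta$ such that*

$$|\theta|\le5\delta,\qquad\int\theta^2\phi\,d\nu\le Ch_\delta,\qquad\alpha\le C\delta^{-2}h_\delta .\tag{5}$$

PROOF. In Model II, take $\psi=\phi$ where $|\phi-1|>\delta$, and $\psi=1$ elsewhere. Then $\theta=-1_{\{|\phi-1|\le\delta\}}\log\phi$, and (5) is immediate. The construction for Model I is given in Section 5. □

For $I=(a,b]$, let $\mathscr D_I$ be the set of positive $\mathcal F_b$-measurable $Z$ such that $\log Z$ is bounded and $\mathbb E^{\mathbb Q}(Z|\mathcal F_a)=1$. We call $Z\in\mathscr D_I$ *tame* if the intensity of $Z\mathbb Q$ on $I$ is that of a rule with $\int_I\alpha\,dt<\infty$ $\mathbb Q$-a.s. Below, $\|\cdot\|$ is the norm of $L^\infty(\mathbb Q)$.

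LEMMA 3.2. (i) *The tame elements are $\|\cdot\|$-dense in $\mathscr D_I$.*

(ii) *For all $\varepsilon,\eta>0$ there is $b_0>0$ with the following property. For every $I\subset(0,b_0]$, some tame $Z\in\mathscr D_I$ satisfies $\|Z-1\|\le\varepsilon$ and $\mathbb Q(\int_I\alpha\,dt>\eta)\le\eta$.*

PROOF. We work under $\mathbb Q$. For $\theta$ as in Lemma 3.1, put

$$Y_t:=\int_0^t\!\!\int\theta\,d(\mu-\phi\pi)-\int_0^t\!\!\int(e^\theta-1-\theta)\phi\,d\pi .$$

Then $e^Y$ is the stochastic exponential of $\int(e^\theta-1)\,d(\mu-\phi\pi)$, and the jumps of $Y$ are at most $5\delta$ in size. By dominated convergence, $\int_0^1h_\delta\,dt\to0$ a.s. as $\delta\to0$. So (5) and Lenglart's inequality give $\sup_t|Y_t|\to0$ in probability.

Fix $\varepsilon\in(0,1)$. Choose $\delta_k\le2^{-k}\varepsilon/10$, $k\geq1$, so that the corresponding processes $Y^k$ satisfy

$$\mathbb Q\Big(\sup_t|Y^k_t|\ge2^{-k-2}\varepsilon\Big)\le2^{-k},\qquad k\ge2.\tag{6}$$

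Set $\tau_0:=a$ and

$$\tau_k:=b\wedge\inf\{t\ge\tau_{k-1}:|Y^k_t-Y^k_{\tau_{k-1}}|\ge2^{-k-1}\varepsilon\}.\tag{7}$$

Outside the event in (6) we have $\tau_k=b$. Hence a.s. $\tau_k=b$ for some $k$.

Use the $k$th rule on $(\tau_{k-1},\tau_k]$. Only finitely many rules are used, so the total activity is a.s. finite by (5). The concatenated process

$$\bar Y_t:=\sum_k(Y^k_{t\wedge\tau_k}-Y^k_{t\wedge\tau_{k-1}})$$

satisfies $|\bar Y_t|\le\sum_k(2^{-k-1}\varepsilon+5\delta_k)\le\varepsilon$. Thus the local martingale $e^{\bar Y}$ is bounded, and $Z:=e^{\bar Y_b}\in\mathscr D_I$. By Girsanov's theorem, the intensity of $Z\mathbb Q$ on $I$ is that of the concatenated rule. So $Z$ is tame and $\|\log Z\|\le\varepsilon$.

For (i), let $V\in\mathscr D_I$ and apply this construction to $V\mathbb Q$ in place of $\mathbb Q$. Then $VZ$ is a tame element of $\mathscr D_I$, and it is as close to $V$ as we wish.

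For (ii), note that the $\delta_k$ do not depend on $I$. If $I\subset(0,b_0]$ and $\sup_{t\le b_0}|Y^1_t|<\varepsilon/8$, then only the first rule is used. As $b_0\downarrow0$, the probability of this event tends to one, and the total activity of the first rule on $(0,b_0]$ tends to zero a.s. Since $\varepsilon$ is arbitrary, (ii) follows. □

Let $\mathcal J$ be the countable set of sequences $\mathbf j=(j_n)_{n\ge1}$ of positive integers with $j_n=1$ for all large $n$.

PROPOSITION 3.3. *Let $\varepsilon\in(0,1)$. There exist times $1=t_1>t_2>\cdots\to0$, probability vectors $(p_{n,j})_{j\ge1}$ with $p_{n,1}=1-2^{-n}$, and tame $Z_{n,j}\in\mathscr D_{I_n}$, where $I_n:=(t_{n+1},t_n]$, with the following properties. For $\mathbf j\in\mathcal J$ put*

$$p(\mathbf j):=\prod_np_{n,j_n},\qquad\mathbb Q^{\mathbf j}:=\Big(\prod_nZ_{n,j_n}\Big)\mathbb Q .$$

*Then each $\mathbb Q^{\mathbf j}$ is a probability measure equivalent to $\mathbb Q$, and*

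$$\mathbb Q=\sum_{\mathbf j}p(\mathbf j)\mathbb Q^{\mathbf j},\qquad\sum_{\mathbf j}p(\mathbf j)R(\mathbb Q^{\mathbf j}\|\mathbb P)\le R(\mathbb Q\|\mathbb P)+\varepsilon .\tag{8}$$

*The intensity of $\mathbb Q^{\mathbf j}$ is that of the rule which agrees on each $I_n$ with the rule of $Z_{n,j_n}$. This rule has a.s. finite total activity.*

PROOF. Put $q_n:=2^{-n}$ and $\eta_n:=2^{-n}\varepsilon$. By Lemma 3.2 we can choose the times and tame $Z_{n,1}$ such that

$$\|Z_{n,1}-1\|\le q_n\eta_n/8\quad(n\ge1),\qquad\mathbb Q\Big(\int_{I_n}\alpha\,dt>2^{-n}\Big)\le2^{-n}\quad(n\ge2).\tag{9}$$

Fix $n$ and define $V_1$ by $1=(1-q_n)Z_{n,1}+q_nV_1$. Then $V_1\in\mathscr D_{I_n}$ and $\|V_1-1\|\le\eta_n/8$. For $j\ge2$, choose successively a tame $Z_{n,j}$ with

$$\|Z_{n,j}-V_{j-1}\|\le2^{-j}\eta_n/4,\qquad\text{and put}\quad V_j:=2V_{j-1}-Z_{n,j}.$$

By induction $\|V_j-1\|\le\eta_n/4$, so $V_j\in\mathscr D_{I_n}$. Also $\|\log Z_{n,j}\|\le\eta_n$ for all $j$. Since $V_{j-1}=(Z_{n,j}+V_j)/2$, we have $V_1=\sum_{j\ge2}2^{1-j}Z_{n,j}$. With $p_{n,j}:=2^{1-j}q_n$ for $j\geq2$, this gives

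$$\sum_jp_{n,j}Z_{n,j}=1.\tag{10}$$

The products $\prod_nZ_{n,j_n}$ converge uniformly and lie in $[e^{-\varepsilon},e^\varepsilon]$. They have mean one by successive conditioning. Independent indices with laws $(p_{n,j})_j$ form a sequence in $\mathcal J$ a.s., so (10) gives the identity in (8). The inequality follows from this identity and

$$\log(d\mathbb Q^{\mathbf j}/d\mathbb P)\le\varepsilon+\log(d\mathbb Q/d\mathbb P).$$

On $I_n$, the density processes of $\mathbb Q^{\mathbf j}$ and $Z_{n,j_n}\mathbb Q$ differ by an $\mathcal F_{t_{n+1}}$-measurable factor. So the two laws have the same intensity there. The total activity is finite by (9) and the Borel–Cantelli lemma. □

**4. Variational representation formulas.** We first extract from the noise some randomness that the output does not show. The construction adapts Tsirelson's example [16].

LEMMA 4.1. *Let $\nu$ be diffuse and infinite, and let $s_n\in(0,1]$. In Model I there exist a control $\rho$ with $\phi=1$ and independent uniform variables $\zeta_n$ such that $\zeta_n$ is a function of $N_{(0,s_n]}$, and $(\zeta_n)$ is independent of the output $\hat N$ of $\rho$. Moreover, $\hat N$ has law $\mathbb P$.*

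PROOF. Identify $(\mathbb U,\nu)$ with $[0,\infty)$ and Lebesgue measure ([12], Theorem 17.41). Choose pairwise disjoint time intervals $K_{n,i}\subset(0,s_n]$, $n,i\ge1$, with $K_{n,i+1}$ preceding $K_{n,i}$. Among the points of $N_{K_{n,i}}$ whose marks have the smallest integer part, take the earliest. Let $\eta_{n,i}$ be the fractional part of its mark, which is uniform. Define

$$\rho(u,t):=\lfloor u\rfloor+\{u+\eta_{n,i+1}\}\quad\text{for }t\in K_{n,i},$$

where braces denote the fractional part, and let $\rho(u,t):=u$ at other times. Put $\zeta_n:=\eta_{n,1}$.

Since $\rho$ is predictable and preserves $\nu$, the output $\hat N$ is Poisson in the filtration of $N$. Hence its restriction $\hat N^{n,i}$ to $K_{n,1}\cup\dots\cup K_{n,i}$ is independent of $\eta_{n,i+1}$. This restriction determines $\eta_{n,l}+\eta_{n,l+1}$ modulo one for $l\le i$. So, modulo one, $\zeta_n$ is the sum of $\pm\eta_{n,i+1}$ and a function of $\hat N^{n,i}$. Thus $\zeta_n$ is independent of $\hat N^{n,i}$ for every $i$. Different values of $n$ use disjoint parts of the noise, and $\hat N=N$ on the remaining part. The claim follows. □

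The next proof follows the Yamada–Watanabe principle [18] that weak existence and pathwise uniqueness give a strong solution.

LEMMA 4.2. (i) *Suppose that the intensity of $\mathbb Q\ll\mathbb P$ is that of a rule with $\mathbb Q$-a.s. finite total activity. Then some control has output law $\mathbb Q$ and cost $R(\mathbb Q\|\mathbb P)$, and it alters a.s. finitely many points.*

(ii) *In Model II, and in Model I when $\nu$ is diffuse and infinite, the mixture of Proposition 3.3 is the output law of a control with cost $\sum_{\mathbf j}p(\mathbf j)R(\mathbb Q^{\mathbf j}\|\mathbb P)$.*

PROOF. We prove (ii). Statement (i) is obtained by deleting the variable $J$ from Steps 1 and 2. Write $\psi^{\mathbf j}$ and, in Model I, $T^{\mathbf j}$ for the rule of $\mathbb Q^{\mathbf j}$.

(Step 1: a weak solution.) In Model I, take $J$ with law $p$. Given $J$, let $X$ have law $\mathbb Q^J$. Let $N$ be the image of $X$ under the inverses of the maps $T^J(\cdot,t,X)$. Given $J$, the process $N$ has intensity one. A point process with compensator $\pi$ is Poisson ([11], Theorem II.4.8). So $N$ has law $\mathbb P$ and is independent of $J$. The *data up to time $t$* are $N_{(0,t]}$ and the $J_n$ with $t_{n+1}\le t$.

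In Model II, start from a Poisson measure $N'$ with mean measure $\nu(du)\,dr\,dt$. The law of $N'_{I_{n+1}}$ is diffuse. So there are Borel maps $g_n$ such that $J_n:=g_n(N'_{I_{n+1}})$ has law $(p_{n,j})_j$. Given $N'$, let $X$ have law $\mathbb Q^J$, and attach independent uniform labels $v$ to its points. With $\psi:=\psi^J(u,t,X)$, put

$$N:=\{(u,v\psi,t):(u,t)\in X\text{ has label }v\}\cup\{(u,r+\psi,t):(u,r,t)\in N'\}.$$

Consider the filtration generated by $N'$ and the labeled $X$. The restriction of $\mathbb Q^J$ to $\mathcal F_t$ depends only on the $J_n$ with $t_{n+1}<t$, and these are determined by $N'_{(0,t)}$. Therefore $N'$ remains Poisson in this filtration, and the labeled $X$ has compensator $\psi\,\nu(du)\,dv\,dt$. The two processes have no common times. Hence $N$ has compensator $\nu(du)\,dr\,dt$ and is Poisson. Note that $N'$ is recovered by shifting down the points of $N$ with $r>\psi$. In this model the data up to time $t$ are just $N_{(0,t]}$.

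In both models, $X$ is the output of $N$ under the rule with index $J$, evaluated along $X$. The number of times at which $X$ differs from the uncontrolled output of $N$ has compensator $\int\alpha\,dt<\infty$. It is therefore a.s. finite.

(Step 2: uniqueness.) Take a Borel set of triples $(N,X,J)$, of full probability, on which all the pathwise relations of Step 1 hold and $J\in\mathcal J$. Consider two triples in it with the same data up to time $t$. Regard $J_n$ as located at time $t_{n+1}$. The two pairs $(X,J)$ can differ at only finitely many times in $(0,t]$.

Suppose that they do differ, and let $s$ be the first such time. The two rules agree on $(0,s]$, since they depend only on the strict past. So the outputs agree at time $s$. If $s=t_{n+1}$, the values of $J_n$ also agree: in Model I they are data, and in Model II the two versions of $N'_{(0,s]}$ coincide. This is a contradiction.

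By Lemma 2.2, $(X,J)$ is adapted to the filtration of the data. The rule evaluated along $(X,J)$ is therefore predictable for that filtration. By Lemma 2.1(ii), its cost is $\sum p(\mathbf j)R(\mathbb Q^{\mathbf j}\|\mathbb P)$. This finishes Model II.

(Step 3: removing the external variable in Model I.) Apply Lemma 4.1 with $s_n=t_{n+1}$, and let $J_n$ be a function of $\zeta_n$ with law $(p_{n,j})_j$. The pair $(\hat N,J)$ has the same law as the data of Step 1, and it is adapted to the noise. Let $X$ be the solution built from it in Step 2. Then $\gamma(u,t):=T^J(\rho(u,t),t,X)$ is a control with output $X$ and intensity $\psi^J(u,t,X)$. □

Lemma 2.1(i), Proposition 3.3 and Lemma 4.2(ii) now give the representation of the entropy. An infimum over the empty set is $+\infty$.

THEOREM 4.3. *Consider Model II with any $\nu$, or Model I with $\nu$ diffuse and infinite. For every $\mathbb Q\ll\mathbb P$ and $\varepsilon>0$, there is a control whose output has law exactly $\mathbb Q$ and whose cost is at most $R(\mathbb Q\|\mathbb P)+\varepsilon$. Consequently, for every probability measure $\mathbb Q$ on $\Omega$,*

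$$R(\mathbb Q\|\mathbb P)=\inf\{\mathbb EL(\phi):X\text{ has law }\mathbb Q\}.$$

The main result on Laplace transforms also covers measures with atoms in Model I.

THEOREM 4.4. *Let $F:\Omega\to[-\infty,+\infty]$ be Borel. In Model II make no assumption. In Model I assume* (H)*, and assume $F<+\infty$ if $\nu$ has atoms. Then*

$$-\log\mathbb E(e^{-F})=\inf\mathbb E\big(F(X)+L(\phi)\big),\tag{11}$$

*where the infimum runs over the controls with $\mathbb EL(\phi)<\infty$ and $\mathbb EF^+(X)<\infty$. It may be restricted to controls that alter a.s. finitely many points.*

PROOF. If $F=+\infty$ a.s., both sides are infinite, because a control of finite cost has an absolutely continuous output law. We exclude this case and put $F_k:=F\vee(-k)$.

(*Upper bound*) By (3) and Lemma 2.1(i), every admissible control satisfies $-\log\mathbb E(e^{-F_k})\le\mathbb E(F_k(X)+L(\phi))$. Let $k\to\infty$ and use monotone convergence on both sides.

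(*Lower bound*) Let $\mathbb Q:=\mathbb P_{F_k}$. Its density is bounded and $\mathbb E^{\mathbb Q}|F_k|<\infty$. If $F<+\infty$, then $\mathbb Q\sim\mathbb P$. By Lemma 3.2(i) with $I=(0,1]$, there is a tame $Z$ with $\|\log Z\|\le\varepsilon$. By Lemma 4.2(i), some control has output law $Z\mathbb Q$ and cost $R(Z\mathbb Q\|\mathbb P)$. It is admissible because $Z$ is bounded. By (3),

$$\mathbb E(F(X)+L(\phi))\le-\log\mathbb E(e^{-F_k})+R(Z\mathbb Q\|\mathbb Q)\le-\log\mathbb E(e^{-F_k})+\varepsilon .$$

Let $\varepsilon\to0$ and $k\to\infty$. □

REMARK 4.5. In the two cases of Theorem 4.3, the choice $F=+\infty\cdot1_{A^c}$ gives, for every Borel set $A$,

$$-\log\mathbb P(A)=\inf\{\mathbb EL(\phi):X\in A\text{ a.s.}\}.$$

The restriction on $F$ in the presence of atoms cannot be dropped in Model I. If every point of $\mathbb U$ is an atom, then bijections give $\phi>0$, so no control can forbid a given mark.

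**5. Condition (H) and mass transportation.** In this section we work in Model I.

PROOF OF LEMMA 3.1 IN MODEL I. Fix $(t,\omega)$ and put

$$A:=\{|\phi-1|>\delta\},\qquad m:=\int_A|\phi-1|\,d\nu .$$

Then $\delta m\le h_\delta$ and $\nu(A)\le m/\delta$. We construct a set $S\supset A$ and a bijection $T$, equal to the identity a.e. outside $S$, which carries $\nu$ to $\psi\nu$ with $\psi=\phi e^\theta$. They will satisfy

$$\nu(S)\le Cm/\delta,\qquad|\theta|\le\delta\ \text{ on }A,\qquad|\log\psi|\le3\delta\ \text{ on }S\setminus A.\tag{12}$$

This suffices. Indeed, $|\log\phi|\le2|\phi-1|\le2\delta$ off $A$, so $|\theta|\le5\delta$. Moreover, $\int_S\phi\,d\nu\le2\nu(S)+m\le Cm/\delta$. Hence

$$\int\theta^2\phi\,d\nu\le C\delta m+C\int_{A^c}(\phi-1)^2d\nu\le Ch_\delta,\qquad\alpha\le\nu(S)\le C\delta^{-2}h_\delta .$$

We treat the atoms and their complement $\mathbb U_c$ separately.

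(*The diffuse part*) If $\nu(\mathbb U_c)=0$, take the identity on $\mathbb U_c$. Otherwise identify $\mathbb U_c$ with $[0,\infty)$ and Lebesgue measure. Let $a:=\int_{A\cap\mathbb U_c}(\phi-1)\,d\nu$. Take the smallest $x$ such that $B:=[0,x]\setminus A$ has measure $|a|/\delta$, and put $S_c:=(A\cap\mathbb U_c)\cup B$. Set $\psi:=\phi$ on $A\cap\mathbb U_c$, $\psi:=1-\delta\operatorname{sgn}a$ on $B$, and $\psi:=1$ on the rest of $\mathbb U_c$. Then $\int_{S_c}\psi\,d\nu=\nu(S_c)$, and the bounds in (12) hold on this part.

Consider the continuous functions

$$f(u):=\nu(S_c\cap[0,u]),\qquad g(u):=\int_{S_c\cap[0,u]}\psi\,d\nu .$$

Let $T_0:=g^{-1}\circ f$ on $S_c$, where $g^{-1}(y):=\inf\{u:g(u)\ge y\}$, and let $T_0$ be the identity elsewhere. Then $T_0$ carries $\nu$ to $\psi\nu$. It is injective on the conull set $D$ obtained by deleting the points $u\in S_c$ such that $T_0(u)\notin S_c$ or $f(u)=f(q)$ for some rational $q\geq0$.

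To obtain a bijection, fix a null Cantor set $\Delta$ and a Borel identification of $\Delta$ with $[0,\infty)\times\mathbb N$. Delete the null set $\Delta\cup T_0^{-1}\Delta$ from $D$. For $E$ disjoint from $\Delta$, define a bijection $H_E:\Delta\cup E\to\Delta$ by

$$x\mapsto(x,1),\qquad(x,n)\mapsto(x,n+1)\qquad(x\in E),$$

the other points being fixed. Take $E:=\mathbb U_c\setminus(D\cup\Delta)$ and $E':=\mathbb U_c\setminus(T_0D\cup\Delta)$. Put $T:=T_0$ on $D$ and $T:=H_{E'}^{-1}\circ H_E$ on the null set $\Delta\cup E$. This is the required bijection of $\mathbb U_c$.

(*The atoms*) Here $\phi>0$. By (H) and $\nu(A)<\infty$, every open subinterval of $(0,\infty)$ contains the masses of infinitely many atoms outside $A$. Fix an enumeration of the atoms, and treat those in $A$ in turn. For such an atom $x$, let $c:=\phi(x)$ and $k:=\lceil|\log c|/\delta\rceil$, so that $\delta/2\le|\log c|/k\le\delta$. Choose the first unused atoms $x_1,\dots,x_k\notin A$ with

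$$\big|\log\nu\{x_i\}-\log(c^{i/k}\nu\{x\})\big|<\delta .$$

Let $T$ act as the cycle $x\to x_1\to\dots\to x_k\to x$. With $x_0:=x$, we have $\psi(x)=\nu\{x_k\}/\nu\{x\}$ and $\psi(x_i)=\nu\{x_{i-1}\}/\nu\{x_i\}$. This gives the last two bounds in (12). The first follows from

$$\sum_{i=1}^k\nu\{x_i\}\le e^\delta\nu\{x\}\,c^{1/k}\frac{c-1}{c^{1/k}-1}\le C\delta^{-1}|c-1|\,\nu\{x\}.$$

Unused atoms are fixed by $T$, and $S$ is the union of $S_c$ and the cycles.

All these operations are Borel in $(u,t,\omega_{(0,t)})$. For the images and inverses of injective maps, this is the Lusin–Souslin theorem ([12], Theorem 15.1). □

THEOREM 5.1. *In Model I the following are equivalent:* (a) *condition* (H)*;* (b) *formula (11) for all real-valued Borel $F$;* (c) *formula (11) for all bounded Borel $F$.*

PROOF. Only (c)$\Rightarrow$(a) remains to be shown. Take $B$ with $0<\nu(B)<\infty$ and $c>0$. Put $F:=-\mu(B\times(0,1])\log c$, so that $-\log\mathbb E(e^{-F})=(1-c)\nu(B)$.

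We first check that (11) holds for this $F$. Let $F_k$ be its truncation to $[-k,k]$, and choose a control that is optimal for $F_k$ up to $1/k$, with output $X_k$ and intensity $\phi_k$. By (3) and Lemma 2.1(i), for $G\ge0$ and $\lambda>0$,

$$\lambda\,\mathbb EG(X_k)\le\mathbb EL(\phi_k)+\log\mathbb E(e^{\lambda G}).$$

All exponential moments of $|F|$ are finite. Taking $G=|F|$ and $\lambda=2$ shows that the costs are bounded in $k$. Taking $G=|F-F_k|$, and letting first $k$ and then $\lambda$ tend to infinity, shows that $\mathbb E|F-F_k|(X_k)\to0$. This proves (11) for $F$.

For a control of finite cost, the identity $c\,\ell(\phi/c)=\ell(\phi)-\phi\log c-(1-c)$ and Jensen's inequality give

$$\mathbb E(F(X)+L(\phi))-(1-c)\nu(B)\ge c\,\nu(B)\,\mathbb E\int_0^1\ell\bigg(\frac{\nu(\gamma(\cdot,t)^{-1}B)}{c\,\nu(B)}\bigg)dt .$$

So there are bijections $T$ with $\nu\circ T^{-1}\ll\nu$ for which $\nu(T^{-1}B)$ is arbitrarily close to $c\,\nu(B)$.

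If $B$ is an atom, then $T^{-1}B$ is a single point. As $c$ is arbitrary, the masses of the atoms are dense. Next, any such $T$ sends atoms to atoms, so $T^{-1}\mathbb U_c\subset\mathbb U_c$. If $0<\nu(\mathbb U_c)<\infty$, the choice $B=\mathbb U_c$, $c=2$ gives a contradiction. □

REMARK 5.2. Hypothesis (H1) of [19] excludes atoms. Applied to multiples of the indicator of an atom, it would produce atoms of uncountably many masses. Since $\nu$ is infinite in [19], Theorems 4.3 and 4.4 cover every measure treated there.

In [19] the transformations are prescribed in advance. This can also be allowed for bounded $F$, with no continuity or topology. Suppose that a bijection $T_\psi$ carrying $\nu$ to $\psi\nu$ is assigned, in any way, to each positive simple function $\psi$ equal to one off some $U_m$. Call a feedback intensity *elementary* if, on each interval of a finite partition, it is one of finitely many such functions, chosen according to the past at the left endpoint. Then (11) holds with controls built from the $T_\psi$ and elementary intensities.

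To see this, let $F'$ be the conditional expectation of $F$ given the points with marks in $U_m$. Then $R(\mathbb P_{F'}\|\mathbb P_F)\to0$ as $m\to\infty$. By (4), the intensity of $\mathbb P_{F'}$ is bounded, bounded away from zero, and equal to one off $U_m$. Approximate it $\pi\times\mathbb P$-a.e. by elementary $\psi_n$ with the same properties, uniformly in $n$. The corresponding laws $\mathbb Q_n$ have densities that converge in probability and are dominated by $c^{1+\mu(U_m\times(0,1])}$ for some $c$. Hence $R(\mathbb Q_n\|\mathbb P_F)\to R(\mathbb P_{F'}\|\mathbb P_F)$. An elementary rule is solved interval by interval, and it gives a control with output law $\mathbb Q_n$ and cost $R(\mathbb Q_n\|\mathbb P)$. Now apply (3).

**6. Attainment of the infimum.** The obstruction below is the nonstandardness phenomenon of Dubins, Feldman, Smorodinsky and Tsirelson [5]. We give a direct proof. It uses the coupling method of [7] and Tsirelson's device of evaluating a polynomial at a random point of a finite field (see [3]). The link between equality in Lemma 2.1(i) and invertibility appears in [17] and [4].

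THEOREM 6.1. (i) *If $\nu$ is finite, then in Model II one can take $\varepsilon=0$ in Theorem 4.3. In particular, the infimum in (11) is attained for every bounded $F$.*

(ii) *If $\nu$ is infinite, there is a bounded $F$ for which no control, in either model, satisfies $\mathbb E(F(X)+L(\phi))=-\log\mathbb E(e^{-F})$.*

PROOF. For (i), note that $\int|\phi-1|\,d\nu\le\nu(\mathbb U)+h_1$, and apply Lemma 4.2(i). We prove (ii) in three steps.

(Step 1: the functional.) For each $i\geq1$, choose a subset of $\mathbb U\times(1/(i+1),1/i]$ of $\pi$-measure $\log2$. Let $\xi_i=1$ if it contains no point, and $\xi_i=-1$ otherwise. Under $\mathbb P$ these are independent fair signs.

Group them into consecutive blocks numbered $n\ge n_0$, with block $n+1$ preceding block $n$ in time. In time order, block $n$ consists of $k_n:=10(n+1)8^n$ *message* signs, followed by $5n$ *seed* signs. Read the seed as an element $z_n$ of the field with $32^n$ elements. Read the message as a polynomial $f_n$ of degree less than $k_n$, with coefficients $0$ and $1$. Encode

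$$w_n:=(z_n,f_n(z_n))$$

as a word of $10n$ signs. Repeating each letter of $w_{n+1}$ exactly $8^n$ times assigns a sign $\sigma_i$ to each message position $i$ of block $n$. Put $a_i:=4^{-n}$ at these positions.

The products $\sigma_i\xi_i$ are independent fair signs, and $\sum a_i^2=\sum_{n\ge n_0}10(n+1)2^{-n}$. Hence the partial products of $\prod(1+a_i\sigma_i\xi_i)$, taken in time order, form an $L^2$-bounded martingale starting from $1$. Stop it when it first leaves $[1/2,3/2]$, and call its final value $D$. Then $1/4\le D\le2$.

Let $F:=-\log D$ and $\mathbb Q:=\mathbb P_F=D\mathbb P$. By Doob's inequality, stopping has $\mathbb Q$-probability at most $1/8$ if $n_0$ is large. Under $\mathbb Q$, given the past, seeds are uniform, and a message sign has mean $a_i\sigma_i$ as long as stopping has not occurred.

(Step 2: a consequence of optimality.) Suppose that a control gives equality. By (3) and Lemma 2.1(i), its output has law $\mathbb Q$ and its cost is $R(\mathbb Q\|\mathbb P)$. Fix $t$. Let $\kappa$ and $\bar\kappa$ be the conditional laws of $X_{(t,1]}$ given $N_{(0,t]}$ and given $X_{(0,t]}$, respectively. Apply Lemma 2.1(i) on $(0,t]$ and, conditionally on $N_{(0,t]}$, on $(t,1]$. With the chain rule for entropy, this gives

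$$\mathbb EL(\phi)\ge R(\mathbb Q\|\mathbb P)+\mathbb ER(\kappa\|\bar\kappa).$$

Hence $\kappa=\bar\kappa$.

(Step 3: coupling.) Take two copies $N',N''$ of the noise that are independent up to the end of block $m$ and equal afterward. Each has future increments independent of the joint past. By Step 2, the signs of each output therefore have the conditional laws described in Step 1, also given the joint past.

If $w'_{n+1}\ne w''_{n+1}$, then $\sigma_i'\ne\sigma_i''$ at no fewer than $8^n$ positions of block $n$. At each of these, if neither copy has stopped, $\xi_i'\ne\xi_i''$ with conditional probability at least $4^{-n}$. So the probability that $w'_{n+1}\ne w''_{n+1}$, that $f_n'=f_n''$, and that neither copy stops is at most

$$(1-4^{-n})^{8^n}\le e^{-2^n}.$$

If $f_n'\ne f_n''$, then $w_n'=w_n''$ forces $z_n'$ to be a root of $f_n'-f_n''$. This has conditional probability at most $k_n32^{-n}$. Finally, $z'_m$ and $z''_m$ are independent and uniform. For large $n_0$ and all $m>n_0$, we obtain

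$$\operatorname{Prob}(w'_{n_0}=w''_{n_0})\le\frac14+32^{-m}+\sum_{n\ge n_0}\big(e^{-2^n}+k_n32^{-n}\big)\le\frac12 .$$

On the other hand, $w_{n_0}$ is a fixed function of the noise with finitely many values. It can be approximated in probability by functions of $N_{(t,1]}$, $t>0$. So the left side tends to one as $m\to\infty$, a contradiction. □

**7. Wiener functionals.** Now let $\mathbb P$ be Wiener measure on $C_0([0,1];\mathbb R^d)$. A *drift* is a process $v$, progressively measurable for the filtration of $W$, with $\int_0^1|v|^2dt<\infty$ a.s. Its output is $X:=W+\int_0^\cdot v\,dt$, and its cost is $\frac12\mathbb E\int_0^1|v|^2dt$.

Lemma 2.1 is replaced by two results of Föllmer (see [13], Proposition 1 and Theorem 2). First, the entropy of the output law is at most the cost. Second, each $\mathbb Q\ll\mathbb P$ has a feedback drift $b$, a.s. square integrable in time, such that $\beta:=x-\int b\,dt$ is a $\mathbb Q$-Brownian motion and $R(\mathbb Q\|\mathbb P)=\frac12\mathbb E^{\mathbb Q}\int|b|^2dt$.

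THEOREM 7.1. *For every $\mathbb Q\ll\mathbb P$ and $\varepsilon>0$, there is a drift whose output has law exactly $\mathbb Q$ and whose cost is at most $R(\mathbb Q\|\mathbb P)+\varepsilon$. Formula (1) holds for every Borel $F$ with values in $[-\infty,+\infty]$, the infimum being over drifts of finite cost with $\mathbb EF^+(X)<\infty$.*

PROOF. The second statement follows from the first, applied to $\mathbb P_{F\vee(-k)}$, as in Theorem 4.4. We prove the first.

(Step 1: decomposition.) Call a feedback drift elementary if it is bounded and, on each interval of a finite partition, is a function of the path up to the left endpoint. Such drifts approximate $b$ in $L^2(dt)$, in $\mathbb Q$-probability. So we can choose $b^1:=0$ and elementary $b^k$, $k\ge2$, such that the continuous processes

$$Y^k_t:=\int_0^t(b^k-b)\cdot d\beta-\frac12\int_0^t|b^k-b|^2ds$$

satisfy (6). Use $b^k$ on $(\tau_{k-1},\tau_k]$, with $\tau_k$ as in (7). Call $Z\in\mathscr D_I$ tame if the drift of $Z\mathbb Q$ on $I$ arises from such a switching procedure, applied to some $V\mathbb Q$ with $V\in\mathscr D_I$.

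The proof of Lemma 3.2 applies unchanged. Since $b^1=0$, its part (ii) now says that the drift vanishes on $I$ with probability at least $1-\eta$. The proof of Proposition 3.3 then gives (8). The drift $b^{\mathbf j}$ of $\mathbb Q^{\mathbf j}$ a.s. vanishes near time $0$ and switches finitely often on each $I_n$.

(Step 2: a strong solution given $J$.) Let $J$ have law $p$ and, given $J$, let $X$ have law $\mathbb Q^J$. Then $\hat W:=X-\int b^J(X)\,dt$ is a Brownian motion independent of $J$.

Only countably many processes $Y^k$ are involved. Take a Borel set $G$ of paths, of full measure, on which the last sentence of Step 1 holds for all $\mathbf j$, all the $Y^k$ are continuous, and their values at rational times are functions of the past. Suppose that two paths in $G$ agree on $[0,s]$ with $0<s<1$, and that their indices $j_n$ agree whenever $t_{n+1}\le s$. Then their processes $Y^k$ agree on $[0,s]$. By (7), the same switches have occurred by time $s$. So the two drifts agree up to some time beyond $s$. This also holds for $s=0$, where both drifts vanish.

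Consequently, two solutions in $G$ with the same $\hat W$ on $[0,t]$, and the same $J_n$ for $t_{n+1}\le t$, agree on $[0,t]$. By Lemma 2.2, $X$ is adapted to these data.

(Step 3: producing $\hat W$ and $J$ from $W$.) Take intervals $K_{n,i}\subset(0,t_{n+1}]$ as in Lemma 4.1, and numbers $a_{n,i}>0$ with $\sum a_{n,i}^2\le\varepsilon^2$. Fix $n$ and drop it from the notation. Let $G_i$ be the increment of the first coordinate of $W$ over $K_i$, divided by $|K_i|^{1/2}$, and let $\eta_i:=\{G_i/a_i\}$. On $K_i$, add the constant drift $a_i\eta_{i+1}|K_i|^{-1/2}$ to the first coordinate. The normalized increments become $G_i':=G_i+a_i\eta_{i+1}$, and

$$\eta_1\equiv\sum_{l\le i}(-1)^{l-1}G_l'/a_l+(-1)^i\eta_{i+1}\pmod1 .$$

We argue as in [16]. The added drift has bounded energy, so an equivalent Girsanov measure $\tilde{\mathbb P}$ removes it. Under $\tilde{\mathbb P}$, the variables $G_1',\dots,G_i'$ are independent standard normals, independent of $\eta_{i+1}$. For an integer $k\ne0$ and a function $g$ of $G'_1,\dots,G'_{i-1}$ with $|g|\le1$, it follows that

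$$\big|\tilde{\mathbb E}\big(g\,e^{2\pi\sqrt{-1}k\eta_1}\big)\big|\le e^{-2\pi^2k^2/a_i^2}.$$

Let $i\to\infty$ with $g$ fixed. We see that, under $\tilde{\mathbb P}$, the variable $\eta_1$ is uniform and independent of $(G_i')$. Under $\mathbb P$, its conditional law given $(G_i')$ is therefore diffuse. Evaluating the conditional distribution function at $\eta_1$ gives a uniform variable $\zeta_n$. It is independent of $(G_i')$ and is known at time $t_{n+1}$.

Let $v'$ be the sum of these drifts over $n$, and put $W':=W+\int v'dt$. The families $(G_{n,i})_i$ are independent of each other and of the rest of $W$. So the $\zeta_n$ are independent, and $(\zeta_n)$ is independent of $W'$.

Put $\hat v_t:=\mathbb E(v'_t\,|\,W'_s,\ s\le t)$. By the innovation theorem ([15], Chapter 7), the process

$$\hat W:=W'-\int\hat v\,dt=W+\int(v'-\hat v)\,dt$$

is a Brownian motion adapted to $W'$. Let $J_n$ be a function of $\zeta_n$ with law $(p_{n,j})_j$. Then $(\hat W,J)$ has the law required in Step 2 and is adapted to $W$. The resulting $X$ has law $\mathbb Q$, and it is the output of the drift $v:=v'-\hat v+b^J(X)$. Since $\mathbb E\int|v'-\hat v|^2dt\le\varepsilon^2$, Minkowski's inequality and (8) give

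$$\Big(\mathbb E\int_0^1|v|^2dt\Big)^{1/2}\le\varepsilon+\big(2R(\mathbb Q\|\mathbb P)+2\varepsilon\big)^{1/2}.$$

As $\varepsilon$ is arbitrary, the theorem follows. □

REMARK 7.2. The time interval in [10] is $[0,\infty)$. Let $\vartheta:[0,1)\to[0,\infty)$ be an increasing diffeomorphism. The map $x\mapsto\int_0^{\vartheta^{-1}(\cdot)}\sqrt{\vartheta'(s)}\,dx(s)$, defined by integration by parts, is injective. It preserves Wiener measure, adaptedness and the cost of drifts. Hence Theorem 7.1 holds on the half-line as well.
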